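\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The Loewner-Nirenberg Expansion in Cones]
{A Short Proof of the Loewner-Nirenberg Expansion in Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Jiang, and Shen expanded solutions of the Loewner-Nirenberg problem to
arbitrary order at the vertex of a cone over a Lipschitz spherical domain.
We give a short and self-contained proof of their theorem, including the
optimal boundary exponent for $C^{1,\alpha}$-domains and for mean convex
domains. The main point is a resolvent estimate in the supremum norm, which
follows from the maximum principle. It allows us to obtain all terms of the
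expansion as residues of a Laplace transform, in the same way in every
dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Let $\Omega$ be a domain in $\mathbb R^n$, $n\ge3$. The Loewner-Nirenberg
problem asks for a positive function $u$ with
\begin{align}
\label{eq-LN}\Delta u&=\frac14n(n-2)u^{\frac{n+2}{n-2}}\quad\text{in }\Omega,\\
\label{eq-LN-boundary}u&=\infty\quad\text{on }\partial\Omega.
\end{align}
The equation says that $u^{\frac4{n-2}}|dx|^2$ has scalar curvature $-n(n-1)$.
Loewner and Nirenberg \cite{LN} solved this problem in bounded smooth domains
and found the rate at which $u$ blows up. Aviles and McOwen \cite{AM} extended
the existence theory to manifolds. Complete expansions at a smooth boundary
are due to Mazzeo \cite{Mazzeo} and to Andersson, Chru\'sciel, and Friedrich
\cite{ACF}. For a class of singular boundary points, Han and Shen \cite{HS}
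showed that the leading term is the solution in the tangent cone.

This paper concerns the case of an exact cone. Let
$V=\{r\theta:r>0,\ \theta\in\Sigma\}$, where
$\Sigma\subsetneq\mathbb S^{n-1}$ is a Lipschitz domain, and let $u_V$ be the
positive solution of \eqref{eq-LN}-\eqref{eq-LN-boundary} for $\Omega=V$. It
has the form $u_V(x)=|x|^{-\frac{n-2}2}\xi(\theta)$, with $\theta=x/|x|$. We
compare $u_V$ with an arbitrary positive solution of
\begin{equation}\label{eq-finite}
\Delta u=\frac14n(n-2)u^{\frac{n+2}{n-2}}\quad\text{in }V\cap B_1,\qquad
u=\infty\quad\text{on }\partial V\cap B_1.
\end{equation}
Write $d$ for the distance to $\partial\Sigma$ in $\Sigma$. Our purpose is to
give a short proof of the following two results of Han, Jiang, and Shen
\cite[Theorems 1.1 and 1.2]{HJS}.

\begin{theorem}\label{thrm-main1}
Let $n\ge3$ and let $\Sigma\subsetneq\mathbb S^{n-1}$ be a Lipschitz domain.
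There are a constant $\tau>\frac{n-2}2$ and a sequence
$0<\mu_1<\mu_2<\cdots\to\infty$, determined by $\Sigma$, with the following
property. For each positive solution $u\in C^\infty(V\cap B_1)$ of
\eqref{eq-finite}, there are functions $c_{ij}\in C^\infty(\Sigma)$ with
$c_{ij}=O(d^\tau)$ such that, for all $m\ge0$ and $x\in V\cap B_{1/2}$,
\begin{equation}\label{eq-main}
\Big|\frac{u(x)}{u_V(x)}-1-\sum_{i=1}^m\sum_{j=0}^{i-1}
c_{ij}(\theta)|x|^{\mu_i}(-\ln|x|)^j\Big|
\le Cd^\tau|x|^{\mu_{m+1}}(-\ln|x|)^m,
\end{equation}
where $C$ depends only on $n$, $m$, and $\Sigma$.
\end{theorem}

\begin{theorem}\label{thrm-main2}
One can take $\tau=n$ in Theorem \ref{thrm-main1} in each of the following
cases:

$\mathrm{(a)}$ $\Sigma$ is a $C^{1,\alpha}$-domain for some $\alpha\in(0,1)$;

$\mathrm{(b)}$ $\Sigma$ is Lipschitz and is an increasing union of
$C^3$-domains $\Sigma_i$ whose boundaries have nonnegative mean curvature with
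respect to the inner normal.
\end{theorem}

The exponents are the same as in \cite{HJS}. Throughout, we set
\[
\beta=\frac{n-2}2,\qquad \kappa=\frac{n(n+2)}4,\qquad p=\frac{n+2}{n-2},
\qquad \rho=\xi^{-1/\beta}.
\]
If $\gamma_1^2\le\gamma_2^2\le\cdots$, with $\gamma_i>0$, are the Dirichlet
eigenvalues of
\begin{equation}\label{eq-A}
A=-\Delta_\theta+\kappa\rho^{-2}+\beta^2\quad\text{on }\Sigma,
\end{equation}
then $\{\mu_i\}$ lists the nonempty finite sums of the $\gamma_i$, repetitions
allowed, in increasing order. In particular, $\mu_1=\gamma_1$.

Jiang \cite{Jiang} first obtained the expansion, for smooth star-shaped
$\Sigma$. The proof in \cite{HJS} expands $v=|x|^\beta(u-u_V)$ in
eigenfunctions of $A$ on each sphere $|x|=e^{-t}$. For a Lipschitz domain, this
takes considerable preparation. Boundary estimates of $\partial_tv$ and
$\partial_{tt}v$ are used to place each slice of $v$ in $H^1_0(\Sigma)$. The
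nonlinear term is shown to be in $L^{\ell}(\Sigma)$ for some
$\ell>\max\{2,n/2\}$, which for $n=3$ rests on universal numerical bounds for
$\rho$ and $\nabla_\theta\rho$. The sharp first decay rate is proved
separately, and the higher terms are then built by the Fredholm alternative,
with a distinction between resonant and nonresonant exponents. The linear theory of \cite{HJS} was used
later by Zhou \cite{Zhou} to construct solutions with a prescribed expansion.
Shen and Wang \cite{SW} and Shen, Wang, and Xie \cite{SWX} found the first
terms for curved backgrounds and boundaries.

Our proof needs none of the steps just listed. We work with $w=u/u_V-1$, which
satisfies
\[
\rho^2\partial_{tt}w-Pw=O(w^2),\qquad
P=n-\rho^2\Delta_\theta+(n-2)\rho\nabla_\theta\rho\cdot\nabla_\theta.
\]
The Laplace transform in $t$ leads to the equation
$P\phi-\zeta^2\rho^2\phi=h$ on $\Sigma$. Constants are barriers for it, and
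this gives
\begin{equation}\label{eq-key}
\sup_\Sigma|\phi|\le\sup_\Sigma\frac{|h|}{n-\rho^2\re\zeta^2}
\qquad\text{if }\re\zeta^2\le0.
\end{equation}
Thus decay of $h$ at $\partial\Sigma$ turns into decay of $\phi$ along vertical
lines in the $\zeta$-plane. If $h=O(\rho^\sigma)$ with $\sigma>1$, then $\phi$
is integrable on these lines, and we can shift the contour in the inversion
formula. The nonlinear term does vanish to such an order, because it is
quadratic and $2\tau>n-2\ge1$. The coefficients $c_{ij}$ appear as residues,
and a resonance merely raises the order of a pole by one. Theorem
\ref{thrm-main2} requires only one more barrier, and no sharp bound for
$\nabla_\theta\rho$.

Several ingredients are borrowed. Shifting the contour is the classical method
of Agmon and Nirenberg \cite{AN} and Kondrat'ev \cite{Kondratev}. The operator
$A$, the set of exponents, the use of powers of $\rho$ as barriers, and the
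form of the barrier in Lemma \ref{lemma-n-admissible} come from \cite{HJS}.
Comparison with solutions in and outside balls goes back to \cite{LN}. Lemma
\ref{lemma-MP} is a maximum principle of the type used by Yau \cite{Yau} and by
Graham and Lee \cite{GL}. In Lemma \ref{lemma-resolvent}, we use the idea of
Kato's inequality \cite{Kato} and that of symmetrizable operators \cite{Lax}.
The closest precedent for that lemma is \cite[Lemma 4.1]{SWX}, which, in our
notation, produces bounded solutions $\phi$ for integer $\zeta\le\gamma_1$. Our
contribution is to combine \eqref{eq-key} with the boundary decay of the
nonlinear term. No result of \cite{HJS} is used. Apart from standard linear
elliptic theory \cite{GT} and the spectral theory of compact operators, we
quote only the existence theorem of \cite{LN} in smooth domains and, for
Theorem \ref{thrm-main2}, Whitney's extension theorem and the Laplacian
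comparison theorem.

The paper is arranged in four further sections. Section \ref{sec-cones}
contains the rough bounds and the maximum principle. The resolvent is studied
in Section \ref{sec-spherical}, and the decay at $\partial\Sigma$ in Section
\ref{sec-boundary}. Both theorems are proved in Section \ref{sec-expansions}.

\section{Solutions in Cones}\label{sec-cones}

In this section, we find the size of solutions and derive the equation for the
quotient $u/u_V$. From now on, $\Sigma\subsetneq\mathbb S^{n-1}$ is a Lipschitz
domain. We write $f\simeq h$ if $f/h$ lies between two positive constants.
Constants, including those in $O(\cdot)$, do not depend on $u$ unless we say
so. Differential inequalities for locally Lipschitz functions are meant in the
sense of distributions.

Let $\delta(x)=\operatorname{dist}(x,\partial V)$, so that $\delta\le|x|$ and
$\delta\simeq|x|d(\theta)$. There is a $c_0>0$ such that each $x\in V$ admits a
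point $z$ with
\begin{equation}\label{eq-exterior}
|x-z|\le\delta(x)/c_0,\qquad \overline{B_{c_0\delta(x)}(z)}\cap\overline V=\emptyset.
\end{equation}
Indeed, we may assume $|x|=1$. For small $\delta(x)$, use the exterior cone
condition at a nearest boundary point; for the other $x$, use one fixed ball
outside $\overline V$.

\begin{lemma}\label{lemma-rough}
The problem \eqref{eq-LN}-\eqref{eq-LN-boundary} has a positive solution for
$\Omega=V$, and every such solution is $\simeq\delta^{-\beta}$. If $u$ is a
positive solution of \eqref{eq-finite} and $R<1$, then
\[
c\le\delta^\beta u\le C\quad\text{in }V\cap B_R,
\]
where $C$ depends only on $n$ and $R$, and $c>0$ may depend on $u$.
\end{lemma}

\begin{proof}
The function $U_{r,z}(x)=\big(2r/\big|r^2-|x-z|^2\big|\big)^\beta$ solves
\eqref{eq-LN} on both sides of $\partial B_r(z)$. If a solution $u$ is defined
in $B_r(x)$, comparison gives $u(x)\le(2/r)^\beta$. We obtain the upper bounds
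by taking $r=\delta(x)$ in the infinite cone and $r=(1-R)\delta(x)$ in the
finite one.

For the lower bounds, fix $x$ and let $U$ be the solution outside the ball in
\eqref{eq-exterior}. It is bounded on $\overline V$, tends to $0$ at infinity,
and satisfies $U(x)\ge(2c_0^3/\delta(x))^\beta$. Note that $u+\varepsilon$ is a
supersolution for $\varepsilon>0$. In the infinite cone, comparison gives
$U\le u+\varepsilon$ for all $\varepsilon>0$. In the finite cone, if $|x|<R$
and $\delta(x)$ is small, then $U<1$ outside $B_1$, and hence $U\le u+1$ in
$V\cap B_1$. The remaining points $x$ lie in a compact subset of $V\cap B_1$,
on which $u>0$.

Finally, exhaust $V$ by bounded smooth domains. Their solutions \cite{LN}
decrease and lie above every such $U$. The limit is a solution in $V$ which
blows up on $\partial V$.
\end{proof}

Fix a solution $u_V$ in $V$, and set $\omega=u_V^{-1/\beta}$. Lemma
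\ref{lemma-rough}, the interior gradient estimate, and \eqref{eq-LN} give
\begin{equation}\label{eq-omega}
\omega\simeq\delta,\qquad|\nabla\omega|\le C,\qquad
\omega\Delta\omega=\frac n2\big(|\nabla\omega|^2-1\big).
\end{equation}
The Laplacian of the metric $g=\omega^{-2}|dx|^2$ is
$\Delta_g=\omega^2\Delta-(n-2)\omega\nabla\omega\cdot\nabla$. By
\eqref{eq-omega}, for any $a\in\mathbb R$,
\begin{equation}\label{eq-omega-power}
\Delta_g\omega^a=a\omega^a\Big[(a-\beta)|\nabla\omega|^2-\frac n2\Big].
\end{equation}
The next lemma imposes no boundary condition on $\partial V$.

\begin{lemma}\label{lemma-MP}
Let $\Omega\subset V$ be open, $Z$ a smooth vector field with $|Z|_g$ bounded,
and $c$ a continuous function with $\inf_\Omega c>0$. Suppose that $y$ is
locally Lipschitz and bounded above on $\overline\Omega\cap V$, and that
\[
\Delta_gy+Zy-cy\ge0\quad\text{in }\Omega,\qquad
y\le0\quad\text{on }\partial\Omega\cap V.
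\]
Then $y\le0$ in $\Omega$.
\end{lemma}

\begin{proof}
Set $\Theta=(1+|x|^2)/\omega$. By \eqref{eq-omega} and $\omega\le C|x|$, the
function $\Theta$ tends to $\infty$ as $x$ leaves the compact subsets of $V$,
and $|\nabla\ln\Theta|_g$ and $\Delta_g\ln\Theta$ are bounded. Hence
$(\Delta_g+Z-c)\Theta^\varepsilon\le0$ for a small $\varepsilon>0$. For each
$k>0$, the set $\{y>k\Theta^\varepsilon\}$ is relatively compact in $\Omega$,
so it is empty by the weak maximum principle. Let $k\to0$.
\end{proof}

If $u$ is another positive solution of \eqref{eq-LN}, then $w=u/u_V-1$
satisfies
\begin{equation}\label{eq-w}
\Delta_gw=\beta(\beta+1)\big[(1+w)^p-(1+w)\big]=q(w)w=nw+Q(w).
\end{equation}
The functions $q$ and $Q$ defined by this formula are continuous on
$[-1,\infty)$ and smooth on $(-1,\infty)$. Moreover, $q>0$ on $(-1,\infty)$
and $Q(0)=Q'(0)=0$.

If $u$ solves \eqref{eq-LN}-\eqref{eq-LN-boundary} in all of $V$, then
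$1+w\simeq1$, and Lemma \ref{lemma-MP} applied to $\pm w$ gives $w=0$. So
$u_V$ is unique. By scaling, it is homogeneous of degree $-\beta$. Therefore
\[
\omega=|x|\rho(\theta),\qquad\rho\simeq d,\qquad
\Lambda:=\sup_\Sigma|\nabla_\theta\rho|<\infty.
\]

We now identify $V$ with $\mathbb R\times\Sigma$ by $t=-\ln|x|$. Then
$g=\rho^{-2}(dt^2+d\theta^2)$, and
\begin{equation}\label{eq-L}
L:=\Delta_g-n=\rho^2\partial_{tt}-P,\qquad
P=n-\rho^2\Delta_\theta+(n-2)\rho\nabla_\theta\rho\cdot\nabla_\theta.
\end{equation}
Functions on $\Sigma$ are regarded as functions on $V$ independent of $t$, so
Lemma \ref{lemma-MP} applies to them as well. The equation of $u_V$ reads
$\Delta_\theta\xi-\beta^2\xi=\beta(\beta+1)\rho^{-2}\xi$. Since
$\xi=\rho^{-\beta}$ and $\kappa=\beta(\beta+1)+n$, it shows that $P$ is related
to the operator \eqref{eq-A} by
\begin{equation}\label{eq-conjugation}
P(\rho^\beta\phi)=\rho^{\beta+2}A\phi.
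\end{equation}
Also, \eqref{eq-omega-power} gives
$P\rho^a=\rho^a\big[n+\frac12na+a\beta\rho^2-a(a-\beta)|\nabla_\theta\rho|^2\big]$.
Hence
\begin{equation}\label{eq-rho-power}
P\rho^a\ge n\rho^a\qquad\text{for }0\le a\le\tau_0:=\beta+\frac n{2\Lambda^2}.
\end{equation}

\section{Spherical Elliptic Operators}\label{sec-spherical}

In this section, we invert $P-\zeta^2\rho^2$ on bounded functions. For
$a\ge0$, let $X_a$ be the Banach space of continuous functions
$h:\Sigma\to\mathbb C$ with
\[
\|h\|_a=\sup_\Sigma\rho^{-a}|h|<\infty.
\]
Equations with data in $X_0$ are understood in the sense of distributions.
Their solutions are in $W^{2,\ell}_{\mathrm{loc}}$ for all finite $\ell$, and
hence in $C^1$.

We realize $A$ in $L^2(\Sigma)$ as the Friedrichs extension from
$C_c^\infty(\Sigma)$. Its form domain embeds in $H_0^1(\Sigma)$, so its
spectrum consists of eigenvalues $\gamma_i^2\to\infty$, with
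$\gamma_i>\beta\ge1/2$. (By Hardy's inequality, the form domain equals
$H^1_0(\Sigma)$, as in \cite{HJS}. We do not need this.)

\begin{lemma}\label{lemma-resolvent}
For $\zeta\in\mathbb C\setminus\{\pm\gamma_i\}$ and $h\in X_0$, the equation
\[
P\phi-\zeta^2\rho^2\phi=h
\]
has a unique solution $\phi=\mathcal R(\zeta)h$ in $X_0$. As a function with
values in the bounded operators on $X_0$, $\mathcal R$ is meromorphic on
$\mathbb C$ with at most simple poles at the points $\pm\gamma_i$. If
$\re\zeta^2\le0$, then \eqref{eq-key} holds.
\end{lemma}

\begin{proof}
{\it Step 1. The case $\zeta=0$.} Exhaust $\Sigma$ by smooth domains
$D_k\Subset\Sigma$, and let $G_kh$ solve $P\phi=h$ in $D_k$ with zero boundary
values. By \eqref{eq-rho-power}, $|G_kh|\le\frac1n\|h\|_a\rho^a$ for
$0\le a\le\beta$. Interior estimates give locally uniform subsequential
limits, and bounded solutions are unique by Lemma \ref{lemma-MP}. So $G_kh$
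converges to the unique solution $Gh\in X_0$, and $G$ is bounded on $X_a$ for
$0\le a\le\beta$.

{\it Step 2. The poles.} Set $Kh=G(\rho^2h)$. The equation becomes
$(I-\zeta^2K)\phi=Gh$. The operator $K$ maps $X_a$ boundedly to
$X_{\min\{a+2,\beta\}}$ for $0\le a\le\beta$. So the image of the unit ball of
$X_0$ tends to zero uniformly at $\partial\Sigma$. It is also locally bounded
in $C^1$. Thus $K$ is compact on $X_0$, and $K^NX_0\subset X_\beta$ for large
$N$.

For $h\in X_\beta$, we have $\xi h\in L^2(\Sigma)$, and
\begin{equation}\label{eq-symmetric}
\xi Kh=A^{-1}(\xi h).
\end{equation}
Indeed, by \eqref{eq-conjugation}, $\xi G_k(\rho^2h)$ is the projection of
$A^{-1}(\xi h)$ onto $H_0^1(D_k)$, orthogonal with respect to the form of $A$.
These projections converge to the identity on the form domain.

Let $\lambda\ne0$ be an eigenvalue of $K$. Its generalized eigenspace is
finite-dimensional and $K$ is invertible on it, so it lies in
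$K^NX_0\subset X_\beta$. By \eqref{eq-symmetric}, $K$ is conjugate on this
space to a restriction of the self-adjoint operator $A^{-1}$. Hence
$\lambda=\gamma_i^{-2}$ for some $i$, and there are no nontrivial Jordan
blocks. By the Riesz-Schauder theory,
$\mathcal R(\zeta)=(I-\zeta^2K)^{-1}G$ is meromorphic, with at most simple
poles at $\pm\gamma_i$.

{\it Step 3. The estimate.} Let $c=n-\rho^2\re\zeta^2\ge n$ and
$M=\sup_\Sigma|h|/c$. Since $\Delta_g\phi=(n-\zeta^2\rho^2)\phi-h$, we have
\[
\Delta_g|\phi|^2\ge2\re\big(\overline\phi\,\Delta_g\phi\big)
\ge2c|\phi|^2-2cM|\phi|\ge c\big(|\phi|^2-M^2\big).
\]
Lemma \ref{lemma-MP} gives $|\phi|^2-M^2\le0$.
\end{proof}

\section{Estimates near Cylindrical Boundaries}\label{sec-boundary}

In this section, we prove decay at $\mathbb R\times\partial\Sigma$. We call a
number $\tau>\beta$ {\it admissible} if there are an $r>0$ and a locally
Lipschitz function $\psi$ on $\{\theta\in\Sigma:\rho<r\}$ with
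\begin{equation}\label{eq-admissible}
\psi\simeq\rho^\tau,\qquad P\psi\ge\rho^{\tau+1/2}.
\end{equation}
By \eqref{eq-rho-power}, $\tau_0$ is admissible, with $\psi=\rho^{\tau_0}$. We
fix an admissible $\tau$ and set $\sigma=\tau+1/2$. Since $\tau>\beta\ge1/2$,
\begin{equation}\label{eq-sigma}
1<\sigma<\min\{2\tau,\tau+1\}.
\end{equation}

\begin{lemma}\label{lemma-boundary}
Let $b\in\mathbb R$, and let either $0<a<\tau$ or $a=\sigma$. If
$z\in C^2(\mathbb R\times\Sigma)$ satisfies $|z|\le Me^{-bt}$ and
$|Lz|\le Me^{-bt}\rho^a$, then
\[
|z|\le CMe^{-bt}\rho^{\min\{a,\tau\}}\quad\text{in }\mathbb R\times\Sigma,
\]
where $C$ is independent of $z$ and $M$.
\end{lemma}

\begin{proof}
If $a=\sigma$, set $\Psi=\psi$. If $a<\tau$, set $\Psi=\psi^{a/\tau}$; then
$\Delta_g\psi\le n\psi$ and concavity give $\Delta_g\Psi\le\frac a\tau n\Psi$.
In both cases, $\Psi\simeq\rho^{\min\{a,\tau\}}$ and $P\Psi\ge2c_1\rho^a$ for
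some $c_1>0$. Consider
\[
L_b=e^{bt}\circ L\circ e^{-bt}=\Delta_g-2b\rho^2\partial_t-(n-b^2\rho^2).
\]
Since $\rho^2\Psi=o(\rho^a)$, we can decrease $r$ so that $b^2\rho^2\le1$ and
$L_b\Psi\le-c_1\rho^a$ for $\rho\le r$. For large $C$, the bounded functions
$\pm e^{bt}z-CM\Psi$ are then subsolutions of $L_b$ in $\{\rho<r\}$, and are
negative on $\{\rho=r\}$. By Lemma \ref{lemma-MP}, they are nonpositive. For
$\rho\ge r$, the estimate follows from the assumption on $z$.
\end{proof}

We now turn to a positive solution $u$ of \eqref{eq-finite}, and set
$w=u/u_V-1$. Given $T>0$, take a smooth function $\chi(t)$ with values in
$[0,1]$, equal to $0$ for $t\le T/2$ and to $1$ for $t\ge T$. We regard
$y=\chi w$ as a smooth function on $\mathbb R\times\Sigma$.

\begin{lemma}\label{lemma-initial}
The function $y=\chi w$ satisfies
\[
|y|\le Ce^{-t/2}\rho^\tau,\qquad Ly=Q(y)+E,
\]
where $|E|\le C\rho^\sigma$ and $E=0$ unless $0\le t\le T$.
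\end{lemma}

\begin{proof}
Constants in this proof may depend on $T$. On $\{t\ge T/4\}$, Lemma
\ref{lemma-rough} gives $-1<w\le C$, and hence $|\Delta_gw|\le C|w|$ and
$|Q(w)|\le Cw^2$. Set
\[
J=\Delta_gy-\chi\Delta_gw=\rho^2(2\chi'\partial_tw+\chi''w),
\]
which is supported in $\{T/2\le t\le T\}$. The interior gradient estimate on
the balls $B_{\varepsilon\delta(x)}(x)$, with $\varepsilon$ small, bounds
$\rho|\partial_tw|\le\omega|\nabla w|$ at $x$ by $C\sup|w|$ over the ball.
Therefore, for $s\ge0$,
\begin{equation}\label{eq-commutator}
|w|\le C\rho^s\ \text{ on }\{t\ge T/4\}\quad\Longrightarrow\quad
|J|\le C\rho^{s+1}.
\end{equation}
Consider the statement
\begin{equation}\tag{$\mathrm H_s$}
\text{for every $T>0$,}\quad|w|\le Ce^{-t/2}\rho^s\quad\text{on }\{t\ge T\}.
\end{equation}

{\it Step 1. $(\mathrm H_{1/2})$ holds.} By \eqref{eq-w} and
\eqref{eq-commutator} with $s=0$, we have
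$|\Delta_gy-q(w)y|=|J|\le C\omega^{1/2}$. By \eqref{eq-omega-power},
$\Delta_g\omega^{1/2}\le-\frac n4\omega^{1/2}$. Moreover, $q(w)$ has a positive
infimum on $\{t>T/2\}$ by Lemma \ref{lemma-rough}. (This infimum may depend on
$u$, but its value does not enter the estimate.) Lemma \ref{lemma-MP} in
$\{t>T/2\}$ gives $|y|\le C\omega^{1/2}=Ce^{-t/2}\rho^{1/2}$.

{\it Step 2. $(\mathrm H_\tau)$ holds.} If $(\mathrm H_s)$ holds for some
$s\ge1/2$, then
\[
|Ly|=|\chi Q(w)+J|\le Ce^{-t/2}\rho^{s'},\qquad
s'=\min\{2s,s+1\}\ge s+\tfrac12.
\]
Lemma \ref{lemma-boundary} with $b=1/2$ gives $(\mathrm H_a)$ whenever
$0<a\le s'$ and $a<\tau$. Finitely many repetitions give $(\mathrm H_s)$ for any
$s<\tau$. For $s$ close to $\tau$, we have $s'\ge\sigma$ by \eqref{eq-sigma},
and one more application gives $(\mathrm H_\tau)$.

Finally, $E=\chi Q(w)-Q(y)+J$ vanishes unless $T/2\le t\le T$, and is
$O(\rho^{2\tau}+\rho^{\tau+1})=O(\rho^\sigma)$.
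\end{proof}

The remaining lemma of this section is needed only for Theorem
\ref{thrm-main2}.

\begin{lemma}\label{lemma-n-admissible}
If $\Sigma$ satisfies $\mathrm{(a)}$ or $\mathrm{(b)}$ of Theorem
\ref{thrm-main2}, then $n$ is admissible.
\end{lemma}

\begin{proof}
{\it Step 1.} Near $\partial\Sigma$, there is a locally Lipschitz function
$\eta\simeq d$ such that, for some $\alpha\in(0,1/2]$,
\begin{equation}\label{eq-eta}
|\nabla_\theta\eta|^2=1+O(\eta^\alpha),\qquad
\Delta_\theta\eta\le C\eta^{\alpha-1}.
\end{equation}

In case (a), we may assume $\alpha\le1/2$. On the compact set
$\partial\Sigma\subset\mathbb R^n$, prescribe the value $0$ and, as gradient,
the inner unit normal of $\Sigma$ in $\mathbb S^{n-1}$. This is a
$C^{1,\alpha}$ Whitney jet. Its Whitney extension $\eta$ belongs to
$C^{1,\alpha}(\mathbb R^n)$, is smooth off $\partial\Sigma$, and satisfies
$|D^2\eta|\le C\operatorname{dist}(\cdot,\partial\Sigma)^{\alpha-1}$
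\cite[Chapter VI, \S2]{Stein}. Restrict it to $\Sigma$.

In case (b), take $\eta=d$. We use the Laplacian comparison theorem: if the
Ricci curvature and the mean curvature of the boundary are nonnegative, then
the distance to the boundary is superharmonic in the sense of distributions
\cite{Kasue}. (The Riccati inequality gives this off the cut locus, and the
singular part of the Laplacian is nonpositive by semiconcavity.) The distance
functions of the $\Sigma_i$ are thus superharmonic, and they converge locally
uniformly to $d$. So $\Delta_\theta d\le0$, while $|\nabla_\theta d|=1$ almost
everywhere.

In both cases, testing \eqref{eq-eta} with $\Gamma'(\eta)$ times a nonnegative
test function shows that, for smooth increasing $\Gamma$,
\begin{equation}\label{eq-chain}
\Delta_\theta\Gamma(\eta)\le\Gamma''(\eta)|\nabla_\theta\eta|^2
+C\Gamma'(\eta)\eta^{\alpha-1}.
\end{equation}

{\it Step 2.} We claim that $\rho^{-2}\ge\eta^{-2}(1-C\eta^\alpha)$ near
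$\partial\Sigma$. The function $h=\rho^\beta\eta^{-\beta}$ is bounded. By
\eqref{eq-conjugation}, by \eqref{eq-chain} with $\Gamma(\eta)=-\eta^{-\beta}$,
and by $h^p\ge1+p(h-1)$ with $p\beta(\beta+1)=\kappa$,
\[
Ph\le\kappa h-\beta(\beta+1)h^p+C\rho^\alpha\le n+C\rho^\alpha.
\]
Thus $P(h-1)\le C\rho^\alpha$. In view of \eqref{eq-rho-power}, Lemma
\ref{lemma-MP} in $\{\rho<r\}$, with $r$ small, gives $h-1\le C\rho^\alpha$.
This proves the claim.

{\it Step 3.} Let $s=\beta+2$, so that $s(s-1)=\kappa$ and $\beta+s=n$. Set
$\varepsilon=\alpha/2$ and $\phi=\eta^s-\eta^{s+\varepsilon}$. By
\eqref{eq-chain} and Step 2, near $\partial\Sigma$,
\[
A\phi\ge\big[(s+\varepsilon)(s+\varepsilon-1)-\kappa\big]\eta^{s+\varepsilon-2}
-C\eta^{s+\alpha-2}\ge c_1\eta^{s+\varepsilon-2},
\]
with $c_1>0$. By \eqref{eq-conjugation}, $\psi=\rho^\beta\phi\simeq\rho^n$
satisfies $P\psi\ge c_2\rho^{n+\varepsilon}\ge\rho^{n+1/2}$ for small $\rho$.
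\end{proof}

\section{Asymptotic Expansions}\label{sec-expansions}

In this section, we treat the linear equation by the Laplace transform and
then iterate. We keep the admissible $\tau$ and $\sigma=\tau+1/2$.

Let $\mu_1<\mu_2<\cdots$ be the elements of the additive semigroup generated by
the $\gamma_i$. Then $\mu_1=\gamma_1>1/2$ and $\mu_i\to\infty$. The numbers
$\mu_1,\dots,\mu_i,\mu_i+\mu_1,\dots,\mu_i+\mu_k$ are $i+k$ distinct elements of
this semigroup, so
\begin{equation}\label{eq-index}
\mu_i+\mu_k=\mu_l\quad\text{for some }l\ge i+k.
\end{equation}
We consider two classes of finite sums
$\sum_{i,j}c_{ij}(\theta)t^je^{-\mu_it}$ with real coefficients
$c_{ij}\in C^\infty(\Sigma)$:
\[
\mathcal S:\quad0\le j\le i-1,\ \ c_{ij}\in X_\tau;\qquad\qquad
\mathcal S':\quad0\le j\le i-2,\ \ c_{ij}\in X_\sigma.
\]
By \eqref{eq-index} and \eqref{eq-sigma},
\begin{equation}\label{eq-product}
\mathcal S\cdot\mathcal S\subset\mathcal S'\subset\mathcal S.
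\end{equation}

\begin{lemma}\label{lemma-linear}
Let $y\in C^\infty(\mathbb R\times\Sigma)$ be real, vanish for $t\le0$, and
satisfy $y=O(e^{-t/2})$. Suppose that, for some $F\in\mathcal S'$ and $b'>1/2$,
\[
Ly=F+O(e^{-b't}\rho^\sigma)\quad\text{for }t\ge0.
\]
Then, for each $b\in(0,b')\setminus\{\mu_i\}$, there is a $W\in\mathcal S$ with
\[
y=W+O(e^{-bt}\rho^\tau)\quad\text{for }t\ge0.
\]
The last constant and the $X_\tau$-norms of the coefficients of $W$ depend on
$y$ only through the constants in the hypotheses and the $X_\sigma$-norms of
the coefficients of $F$.
\end{lemma}

\begin{proof}
{\it Step 1. The transform.} Set $f=Ly$. For $\re\zeta<1/2$, let
\[
\widehat y(\zeta)=\int_0^\infty e^{\zeta t}y(t,\cdot)\,dt\in X_0,
\]
and define $\widehat f$ in the same way. Integration by parts in $t$, against
test functions on $\Sigma$, gives $(\zeta^2\rho^2-P)\widehat y=\widehat f$.
Hence, for $|\re\zeta|<1/2$,
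\begin{equation}\label{eq-transform}
\widehat y(\zeta)=-\mathcal R(\zeta)\widehat f(\zeta).
\end{equation}
The transform of $t^je^{-\mu t}$ is $j!\,(\mu-\zeta)^{-j-1}$. So $\widehat f$
extends to a meromorphic $X_\sigma$-valued function on $\{\re\zeta<b'\}$, whose
only poles are at the $\mu_i$, of order at most $i-1$. By Lemma
\ref{lemma-resolvent}, \eqref{eq-transform} extends $\widehat y$ to a
meromorphic $X_0$-valued function on $\{-1/2<\re\zeta<b'\}$, whose only poles
are at the $\mu_i$, of order at most $i$.

For $0\le\re\zeta\le b$ and $|\im\zeta|\ge2b$, the norm
$\|\widehat f(\zeta)\|_\sigma$ is bounded, and $-\re\zeta^2\ge|\zeta|^2/2$. So
\eqref{eq-key} gives
\begin{equation}\label{eq-vertical}
\|\widehat y(\zeta)\|_0\le C\sup_\Sigma\frac{\rho^\sigma}{1+|\zeta|^2\rho^2}
\le C|\zeta|^{-\min\{\sigma,2\}}.
\end{equation}
This is integrable on vertical lines, since $\sigma>1$.

{\it Step 2. The residues.} Apply Fourier inversion on $\re\zeta=0$, for each
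fixed $\theta$. By \eqref{eq-vertical}, we can move the contour to
$\re\zeta=b$. For all $t\in\mathbb R$, we get $y=W+z$, where
\[
W=-\sum_{\mu_i<b}\Res_{\zeta=\mu_i}e^{-\zeta t}\widehat y(\zeta),\qquad
z=\frac1{2\pi\sqrt{-1}}\int_{\re\zeta=b}e^{-\zeta t}\widehat y(\zeta)\,d\zeta
=O(e^{-bt}).
\]
By the orders of the poles,
$W=\sum_{\mu_i<b}\sum_{j\le i-1}c_{ij}t^je^{-\mu_it}$ with $c_{ij}\in X_0$.
These coefficients are real, because
$\widehat y(\overline\zeta)=\overline{\widehat y(\zeta)}$. Since
$L(e^{-\zeta t}\widehat y)=e^{-\zeta t}\widehat f$, we have $LW=F_b$, where
$F_b$ is the part of $F$ with $\mu_i<b$. In particular, $W$ is smooth by
interior regularity.

{\it Step 3. Decay at $\partial\Sigma$.} We have
$Lz=f-F_b=O(e^{-bt}\rho^\sigma)$ on all of $\mathbb R\times\Sigma$. For
$t\ge0$, this holds because $b'$ and the exponents in $F-F_b$ exceed $b$. For
$t\le0$, it holds because $f=0$ and the exponents in $F_b$ are less than $b$.
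Lemma \ref{lemma-boundary} now gives $z=O(e^{-bt}\rho^\tau)$.

For $-1\le t\le0$, we have $W=-z=O(\rho^\tau)$. The functions
$t^je^{-\mu_it}$ are linearly independent on $[-1,0]$. So each $c_{ij}$ is a
fixed linear combination of finitely many $W(t_k,\cdot)$, with
$t_k\in[-1,0]$. Thus $c_{ij}\in C^\infty(\Sigma)\cap X_\tau$, and
$W\in\mathcal S$. All bounds above depend only on the stated quantities.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thrm-main1} and \ref{thrm-main2}]
Take $\tau=\tau_0$ for Theorem \ref{thrm-main1}. For Theorem \ref{thrm-main2},
take $\tau=n$, which is admissible by Lemma \ref{lemma-n-admissible}. Let
$y=\chi w$ be as in Lemma \ref{lemma-initial}, with $T=\ln2$, so that
$y=u/u_V-1$ in $V\cap B_{1/2}$.

Choose $b_k\notin\{\mu_i\}$ with $b_0=1/2$, $b_k<b_{k+1}<b_k+1/2$, and
$b_k\to\infty$. We prove by induction that there are $W_k\in\mathcal S$ with
\begin{equation}\label{eq-induction}
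y=W_k+O(e^{-b_kt}\rho^\tau)\quad\text{for }t\ge0,
\end{equation}
the coefficients of $W_k$ being bounded in $X_\tau$ independently of $u$. For
$k=0$, this is Lemma \ref{lemma-initial}, with $W_0=0$.

Assume \eqref{eq-induction}. Let $Q_N$ be the Taylor polynomial of $Q$ at $0$
of order $N\ge2b_k$. It has no constant or linear term, so
$Q_N(W_k)\in\mathcal S'$ by \eqref{eq-product}. For $t\ge0$, both $y$ and $W_k$
are $O(e^{-t/2}\rho^\tau)$, and $y>-1$. Hence
\[
|Q(y)-Q_N(W_k)|\le C|y|^{N+1}+C\big(|y|+|W_k|\big)|y-W_k|
\le Ce^{-(b_k+1/2)t}\rho^{2\tau}.
\]
By Lemma \ref{lemma-initial} and $2\tau>\sigma$,
\[
Ly=Q_N(W_k)+O(e^{-(b_k+1/2)t}\rho^\sigma)\quad\text{for }t\ge0.
\]
Lemma \ref{lemma-linear} with $b'=b_k+1/2$ and $b=b_{k+1}$ completes the
induction.

The coefficients $c_{ij}$ of $W_k$ with $\mu_i<b_k$ are determined by
\eqref{eq-induction}, so they do not depend on $k$. Given $m\ge0$, take
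$b_k>\mu_{m+1}$. For $t\ge\ln2$, the remainder in \eqref{eq-induction} and the
terms of $W_k$ with $i\ge m+1$ are all $O(t^me^{-\mu_{m+1}t}\rho^\tau)$. Since
$t=-\ln|x|$ and $\rho\simeq d$, this is \eqref{eq-main}.
\end{proof}

We close with a remark. In the proof of Theorem \ref{thrm-main1}, the Lipschitz
condition was used only to obtain \eqref{eq-exterior}. The theorem therefore
holds for every spherical domain whose cone has this exterior ball property.

\end{document}
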